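\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{sketch}{\noindent{\em Proof sketch.}}{\hfill$\square$\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SW}{\mathrm{SW}}
\def\arraystretch{1.25}

\title{The Price of Anarchy of Position Auctions with Ad Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When ads of different formats lose attention at different rates down a page, no single ranking yields an efficient allocation. A natural extension of the generalized second price (GSP) auction computes a maximum-weight matching of ads to slots and charges each winner the lowest bid that would keep her slot. The price of anarchy of this auction was known to be at least $4/3$, while the best upper bound grew with the number of bidders and with the spread of the click-through-rates. We determine it exactly. Without overbidding it is an explicit constant $\rho\approx1.761$, for pure Nash equilibria and also for Bayes--Nash equilibria with arbitrarily correlated values. The proof prices each slot by a nonlinear function of its lowest and highest Walrasian prices. We also show that greedy allocation has pure price of anarchy exactly $2$ for any number of slots, under both GSP and Vickrey--Clarke--Groves (VCG) pricing. This closes all three gaps left by Elzayn, Colini-Baldeschi, Lan and Schrijvers for pure equilibria.
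\end{abstract}

\section{Introduction}

The classical theory of position auctions \citep{eos07,varian07} assumes that all ads share one discount curve, so that sorting them by a score maximizes welfare. A feed that mixes videos, links and brand impressions does not behave this way. In the \emph{ad types} model of \citet{adtypes}, each format has its own curve, and allocation becomes a matching problem.

The designer then makes two choices. Slots can be allocated \emph{optimally} with respect to the bids, or \emph{greedily} from the top down. Winners can be charged by the GSP principle (the lowest bid that keeps the slot) or by the VCG principle (the externality on the others). Only one of the four combinations is truthful. \citet{elzayn} asked how much welfare the other three can lose in equilibrium, and obtained the bounds in the second column of Table~\ref{tab:results}. The largest gap is for optimal allocation with GSP prices, where no constant bound was known. They expected their upper bound to be too pessimistic and left its improvement open.

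\begin{table}[h]
\centering
\begin{tabular}{l|c|c|c}
allocation, pricing & previous bounds & pure Nash & Bayes--Nash\\ \hline
optimal, GSP & $[4/3,\ 2+2(n-1)\alpha_{\max}/\alpha_{\min}]$ & $\rho\approx1.761$ & $\rho\approx1.761$\\
greedy, GSP & $[2,\ 4]$ & $2$ & $[2,\ 2.31]$\\
greedy, VCG & $[3/2,\ 4]$ & $2$ & $[2,\ 2.31]$
\end{tabular}
\caption{\label{tab:results}Price of anarchy without overbidding. Here $n$ is the number of bidders, and $\alpha_{\max}/\alpha_{\min}$ is the spread of the discount curves. The last two columns are the results of this paper.}
\end{table}

Our main result is the first row. The upper bound allows any joint distribution of values and any payment rule between VCG and pay-your-bid. The matching lower bound is a pure equilibrium with complete information, so uncertainty adds nothing to the worst case. We also give a constant bound for coarse correlated equilibria.

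For greedy allocation we determine the pure price of anarchy under both pricing rules, and we narrow the Bayesian gap without closing it. Since $\rho<2$, optimal allocation has a strictly better worst-case guarantee than greedy allocation even after bidders respond strategically.

\subsection{Related work}

For separable click-through-rates, \citet{caragiannis} place the pure price of anarchy of GSP between $1.259$ and $1.282$ and bound the Bayesian price of anarchy by $2.927$. The upper bounds of \citet{elzayn} use their semi-smoothness framework.

Without separability, \citet{cw14} study greedy allocation with GSP prices and show that its pure price of anarchy with two slots is exactly $2$. We use their lower bound, which also appears in \citet{elzayn}. Optimal matching with GSP prices is developed by \citet{csw18}.

Several of our tools are standard. Averaging deviations against the density $1/(1-t)$ goes back to \citet{lp11} and \citet{st13}. Arguing one bidder at a time, by comparing her utility with the thresholds she faces, follows \citet{hht14}. \citet{blnp14} use Walrasian prices to bound the inefficiency of mechanisms that maximize declared welfare. Lower bounds in which a bidder is indifferent over a range of bids are familiar from first-price auctions \citep{ckst16}. What we add is a charge that depends on \emph{both} extreme Walrasian prices, together with a construction showing that this charge loses nothing.

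\section{Preliminaries}

There is a set $I$ of $n$ bidders and a set $J=\{1,\dots,m\}$ of slots. Bidder $i$ has a value $v_i\ge0$ per click and public click-through-rates $1\ge\alpha_{i,1}\ge\dots\ge\alpha_{i,m}\ge0$. Bidders with the same curve have the same \emph{type}, and the number of types is unrestricted. We write $\emptyset$ for receiving no slot and set $\alpha_{i,\emptyset}=0$. Bidder $i$ submits a single bid $b_i$, and her \emph{weight} for slot $k$ is $\alpha_{i,k}b_i$. If she receives slot $k$, her utility $u_i$ is $\alpha_{i,k}v_i$ minus her payment.

\begin{definition}[Allocation rules]
\emph{Optimal} allocation selects a matching of maximum total weight. \emph{Greedy} allocation gives slots $1,2,\dots,m$ in turn to the remaining bidder with the highest weight for that slot.
\end{definition}

Ties are broken lexicographically: slot $1$ goes to the lowest possible index, then slot $2$, and so on. Our upper bounds for optimal allocation hold under any tie-breaking rule.

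\begin{definition}[Pricing rules]
Under \emph{GSP} pricing, a winner pays per click the infimum of the bids with which she would receive the same slot. Under \emph{VCG} pricing, she pays the total weight that the allocation rule gives the others in her absence, minus the total weight it gives them in her presence.
\end{definition}

As in \citet{elzayn}, we consider equilibria without overbidding.

\begin{definition}[Equilibrium]\label{def:eq}
An \emph{equilibrium} is a joint distribution of values and bids such that, for each $i$, almost surely $b_i\le v_i$ and
\[
\E[u_i(b)\mid v_i,b_i]\ \ge\ \E[u_i(b',b_{-i})\mid v_i,b_i]\qquad\text{for all }b'\in[0,v_i].
\]
It is a \emph{coarse} equilibrium if this is only required conditional on $v_i$.
\end{definition}

The first notion includes pure, mixed and correlated equilibria, as well as Bayes--Nash equilibria with correlated values. Our lower bounds are pure Nash equilibria against all deviations, including overbids.

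Let $\SW$ be the total value of the allocation and $\OPT$ the largest total value of a matching. We assume $\E[\OPT]<\infty$. The \emph{price of anarchy} is the supremum of $\E[\OPT]/\E[\SW]$ over instances and equilibria.

For each value profile, fix an efficient matching. When bidder $i$ is clear from context, we use the following notation:
\begin{itemize}
\item $\beta=b_i/v_i$ is her bid as a fraction of her value, with $\beta=1$ if $v_i=0$;
\item $y$ is her value for the slot she receives;
\item $a$ is her value for her slot in the efficient matching;
\item $x(t)$ is her value for the slot she would receive by bidding $tv_i$.
\end{itemize}

\section{Optimal allocation}\label{sec:opt}

We first define the constant. For $\ell\in[0,1]$ let
\[
B(\ell)=e^\ell-1-\ell,\qquad Y(\ell)=(1-B(\ell))e^{-\ell}.
\]
Since $e^\ell-1=B+\ell$, these functions satisfy
\begin{equation}\label{eq:curve}
1-B-Y=Y\cdot(B+\ell).
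\end{equation}
Let $\mu\in(0,1]$ and $\lambda$ be the unique solution of
\begin{equation}\label{eq:const}
\lambda=\mu\,(1-e^{-1/\mu})=\min_{\ell\in[0,1]}\big[B(\ell)+Y(\ell)-\mu B(\ell)Y(\ell)\big],
\end{equation}
and put $\rho=1/\lambda$. Numerically, $\mu\approx0.792$, $\lambda\approx0.568$ and $\rho\approx1.761$, and the minimum is attained at $\ell\approx0.665$. Lemma~\ref{lem:num} in the Appendix proves existence, uniqueness and all the estimates that we use.

\begin{theorem}[Exact price of anarchy]\label{thm:main}
Optimal allocation with GSP pricing has price of anarchy exactly $\rho$. The same value is obtained if only pure Nash equilibria with complete information are considered.
\end{theorem}

We prove the upper bound in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}.

\subsection{Supporting prices}

Fix the bids. Let $W(I',J')$ be the maximum weight of a matching between $I'$ and $J'$. The cost to the other bidders of giving slot $k$ to $i$ is
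\[
c_{i,k}=W(I-i,J)-W(I-i,J-k)\ge0,\qquad c_{i,\emptyset}=0.
\]
If $i$ bids $tv_i$, she receives an option that attains the maximum in
\[
\Psi(t)=\max_{k\in J\cup\{\emptyset\}}\big(t\alpha_{i,k}v_i-c_{i,k}\big).
\]
Thus $\Psi$ is convex with subgradient $x(t)$ at $t$, and $\Psi(t)=\int_0^t x(s)\,ds$.

Her VCG payment for slot $k$ is $c_{i,k}$. Any bid $b'$ that wins slot $k$ satisfies $\alpha_{i,k}b'\ge c_{i,k}$. Her GSP payment therefore lies between $c_{i,k}$ and $\alpha_{i,k}b_i$. This is the only property of the payments that our upper bounds use.

A vector $\pi\ge0$ of slot prices \emph{supports} a matching if unassigned slots have price zero and each bidder's assignment maximizes her weight minus the price. Here $\emptyset$ is always available at price zero. We rely on three classical facts about assignment markets.
\begin{itemize}
\item A supported matching has maximum weight. There are a smallest supporting vector $(p_k)$ and a largest supporting vector $(q_k)$, and both support every maximum-weight matching \citep{ss71}.
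\item If $i$ receives slot $k$, then $p_k=c_{i,k}$. For every slot, $q_k=W(I,J)-W(I,J-k)$ \citep{leonard83,demange82}.
\item Bidders and slots are complements, in the sense that $c_{i,k}\le W(I,J)-W(I,J-k)$ for all $i$ and $k$ \citep{shapley62}. Hence $c_{i,k}\le q_k$.
\end{itemize}

For bidder $i$, write $(p,q)$ for the two prices of the slot she receives and $(p',q')$ for the two prices of her efficient slot. For $t\ge\beta$ let $\Delta=\Psi(t)-\Psi(\beta)$.

\begin{lemma}\label{lem:facts}
For every profile of values and bids,
\begin{align}
q&\le\beta y,\tag{F1}\\
q'-q&\ge\beta(a-y),\tag{F2}\\
p'-p&\ge\beta(a-y),\tag{F3}\\
\Delta&\ge(t-\beta)y,\tag{F4}\\
\Delta&\ge ta-q'-\beta y+p.\tag{F5}
\end{align}
\end{lemma}

\begin{proof}
The first three inequalities hold because both price vectors support the allocation. For the last two, $\Psi(\beta)=\beta y-p$. Her own slot gives $\Psi(t)\ge ty-p$, and her efficient slot gives $\Psi(t)\ge ta-q'$.
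\end{proof}

\begin{lemma}\label{lem:eq}
In equilibrium, condition on $(v_i,b_i)$ with $\beta<1$. Let $\ell\ge0$ and $t=1-(1-\beta)e^{-\ell}$. Then $\E[\Delta]\le\ell\,\E[y-p]$.
\end{lemma}

\begin{proof}
Bidding $sv_i$ yields utility at least $(1-s)x(s)$, and the equilibrium bid yields at most $y-p$. So $\E[x(s)]\le\E[y-p]/(1-s)$ for all $s\in[\beta,t]$. Integrate over this interval.
\end{proof}

\subsection{The upper bound}\label{sec:upper}

The high price $q_k$ bounds how hard it is to take slot $k$ from its holder, whereas the low price $p_k$ bounds what the holder pays from below. A slot with $q_k$ much larger than $p_k$ is dangerous for welfare, since its holder keeps others out cheaply.

By (F3), however, an excluded bidder who bids a positive amount and would gain from the slot pushes $p_k$ up. So a cheap barrier works best against bidders who bid nothing, and those bidders create no barriers of their own. To use this trade-off, we assign to a slot with prices $(p,q)$ the charge
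\[
\varphi(p,q)=\min\{q,\ \mu q+\nu p\},\qquad \nu=3/4 .
\]
Each bidder is debited the charge of her own slot and credited the charge of her efficient slot.

\begin{lemma}[Charging lemma]\label{lem:charge}
For each $\beta\in[0,1]$ there are $\kappa\ge0$ and $\ell\ge0$, with $\kappa=0$ if $\beta=1$, that have the following property. With $t=1-(1-\beta)e^{-\ell}$, all nonnegative numbers $a,y,p,q,p',q',\Delta$ satisfying {\rm(F1)--(F5)} also satisfy
\begin{equation}\label{eq:charge}
y-\varphi(p,q)+\varphi(p',q')+\kappa\big(\Delta-\ell(y-p)\big)\ \ge\ \lambda a .
\end{equation}
\end{lemma}

\begin{sketch}
The credit $\varphi(p',q')$ equals one of two linear forms. In each case \eqref{eq:charge} is a nonnegative combination of (F1)--(F5). The work is to find one pair $(\kappa,\ell)$ that serves both cases. The binding bids are $\beta=0$ and $\beta\approx0.279$, and they give the two expressions in \eqref{eq:const}. The Appendix has the full proof, with explicit multipliers for every $\beta$.
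\end{sketch}

\begin{proposition}\label{prop:upper}
Use optimal allocation with any payments that lie between the VCG payment and the winner's weight for her slot. Then every equilibrium satisfies $\E[\SW]\ge\lambda\,\E[\OPT]$.
\end{proposition}

\begin{proof}
Condition on $(v_i,b_i)$. This fixes $\beta$, and hence $\kappa$, $\ell$ and $t$. By Lemma~\ref{lem:eq}, the last term on the left of \eqref{eq:charge} has nonpositive expectation. Removing the conditioning gives
\[
\E\big[y-\varphi(p,q)+\varphi(p',q')\big]\ge\lambda\,\E[a].
\]
Now sum over the bidders. The debits add up to $\sum_k\varphi(p_k,q_k)$, because unassigned slots have zero prices. The credits add up to at most the same amount, because different bidders have different efficient slots.
\end{proof}

\subsection{A matching lower bound}\label{sec:lower}

The bad instance has three groups of $N$ bidders and three blocks of $N$ slots. Table~\ref{tab:lower} shows its limiting values.

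\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c|c}
group & bid$/$value & value for block $\mathcal A$ & value for block $\mathcal B$ & value for block $\mathcal C$\\ \hline
$\mathcal A$ & $1$ & $\mathbf{0.279}$ & $0$ & $0$\\
$\mathcal B$ & $0.279$ & $1$ & $\mathbf{0.371}$ & $0$\\
$\mathcal C$ & $0$ & $0.288$ & $0.288$ & $\mathbf{0.081}$
\end{tabular}
\caption{\label{tab:lower}The worst case, rounded. Equilibrium assignments are in bold. It would be better to move groups $\mathcal B$ and $\mathcal C$ up by one block each.}
\end{table}

\begin{proposition}\label{prop:lower}
For every $\varepsilon>0$, optimal allocation with GSP pricing has an instance and a pure Nash equilibrium without overbidding in which $\OPT\ge(\rho-\varepsilon)\SW$.
\end{proposition}

\begin{sketch}
Between consecutive blocks we insert a few slots of intermediate quality. A bidder who moves up a block then pays, on all her clicks, the price of the last step of the climb. We choose the steps so that no climb is profitable.

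The intermediate slots are held by guards whose number and values do not depend on $N$. The upper guards are willing to move down into block $\mathcal B$. This lets the bidders of group $\mathcal B$ pay nothing while their bids still keep group $\mathcal C$ out. The full proof is in the Appendix.
\end{sketch}

Propositions~\ref{prop:upper} and~\ref{prop:lower} prove Theorem~\ref{thm:main}.

\subsection{Coarse equilibria}

Lemma~\ref{lem:eq} conditions on the bid, which is not allowed in the coarse equilibria reached by no-regret learning. A constant bound still holds for them.

\begin{proposition}\label{prop:coarse}
Under the assumptions of Proposition~\ref{prop:upper}, every coarse equilibrium satisfies $\E[\OPT]\le2.46\,\E[\SW]$.
\end{proposition}

\begin{proof}
Let $T=5/9$ and $L=\ln(9/4)$. Then $L<1$ and $T(1+L)>1$. Integrating the deviations $s\in[0,T]$ as in Lemma~\ref{lem:eq} gives $\E[\Psi(T)]\le L\,\E[y-p]$. We claim that, at every profile,
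\[
Ty-q+q'+\Psi(T)+Lp\ \ge\ Ta .
\]
If $\beta\le T$, then $q\le Ty$ and $q'+\Psi(T)\ge Ta$. If $\beta>T$ and $y\le a$, then (F2) gives $q'-q\ge T(a-y)$. If $y>a$, then $q'-q\ge a-y$. In this case also $\Psi(T)+Lp\ge\max\{0,Ty-p\}+Lp\ge LTy$, so the left side is at least $a$. This proves the claim.

Taking expectations and summing over bidders gives $(T+L)\,\E[\SW]\ge T\,\E[\OPT]$. Finally, $1+L/T<2.46$.
\end{proof}

\section{Greedy allocation}

Let $s_k$ be the weight of the winner of slot $k$, with $s_k=0$ if no bidder remains. Without overbidding, $\sum_k s_k\le\SW$. The next lemma collects properties that are essentially in \citet{elzayn}. We include the short proof.

\begin{lemma}\label{lem:greedy}
If bidder $i$ submits any bid $b'$ with $\alpha_{i,j}b'>s_j$, then she receives slot $j$ or a higher slot. Under both pricing rules, a winner's payment lies between zero and her weight for her slot.
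\end{lemma}

\begin{proof}
Let $R_k$ and $R'_k$ be the sets of bidders who remain when slot $k$ is sold, in the runs with and without $i$. We have $R'_k\subseteq R_k$ by induction: if the winner among $R_k$ belongs to $R'_k$, she also wins there. Hence the winning weights $s'_k$ without $i$ satisfy $s'_k\le s_k$. Until $i$ wins a slot, the run with bid $b'$ agrees with the run without her. This proves the first claim.

The payment bounds are immediate for GSP. Under VCG, the winner of slot $k$ pays $\sum_{l\ge k}s'_l-\sum_{l>k}s_l\le s'_k\le s_k$. This payment is nonnegative because $R'_l\subseteq R_l$ for all $l$, so every other bidder gets a weakly higher slot in her absence.
\end{proof}

\subsection{Pure equilibria}

\begin{theorem}\label{thm:gpure}
Greedy allocation has pure price of anarchy exactly $2$, under GSP pricing and under VCG pricing.
\end{theorem}

\begin{proof}
Let $j$ be the efficient slot of bidder $i$, and suppose $a>s_j$. By Lemma~\ref{lem:greedy}, a bid $b'<v_i$ just above $s_j/\alpha_{i,j}$ yields utility at least $\alpha_{i,j}(v_i-b')$. So $u_i\ge a-s_j$, and this also holds if $a\le s_j$. Summing over bidders gives $\OPT\le\sum_iu_i+\sum_ks_k\le2\,\SW$.

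For GSP pricing the matching lower bound is due to \citet{cw14}. For VCG pricing, take $2N+1$ slots and the following bidders, all with value $1$, in order of index:
\begin{itemize}
\item a guard, with rate $1$ in slot $1$ and $0$ elsewhere, who bids $1$;
\item $N$ bidders with rate $1$ in every slot, who bid $1$;
\item $N$ bidders with rate $1$ in slots $1,\dots,N+1$ and $0$ elsewhere, who bid $0$.
\end{itemize}
The first $N+1$ bidders take the first $N+1$ slots and pay nothing, so they cannot do better. A bidder of the last group gets no clicks with a bid of at most $1$. With a larger bid she displaces the guard and pays $1$. This is therefore an equilibrium, with $\SW=N+1$ and $\OPT=2N+1$.
\end{proof}

\subsection{Uncertainty}

\begin{theorem}\label{thm:gbayes}
Under greedy allocation with GSP or VCG pricing, every equilibrium satisfies $\E[\OPT]\le2.31\,\E[\SW]$.
\end{theorem}

\begin{proof}
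Condition on $(v_i,b_i)$. Let $s$ be the winning weight in the efficient slot of $i$, with $s=0$ if she has none, and put $\gamma=0.565$. We show that
\begin{equation}\label{eq:g}
\E[(1-\gamma\beta)y+\gamma s]\ge0.434\,\E[a].
\end{equation}
Lemma~\ref{lem:greedy} has three consequences. If $ta>s$, then $x(t)\ge a$. If moreover $t\le\beta$, then $y\ge a$. In equilibrium, $(1-t)\E[x(t)]\le\E[y]$ for all $t\in[0,1]$.

Suppose first that $\beta\le1/(2\gamma)$. Put $\ell=1/\gamma-2\beta$ and $T=1-(1-\beta)e^{-\ell}$. Then
\[
Ta-s\le\int_0^T a\,\mathbf 1\{ta>s\}\,dt\le\beta y+\int_\beta^T x(t)\,dt .
\]
So $\E[Ta-s]\le(\beta+\ell)\E[y]$, where $\gamma(\beta+\ell)=1-\gamma\beta$. Since $(1-\beta)e^{2\beta}\le e/2$, we have $\gamma T\ge\gamma(1-e^{1-1/\gamma}/2)>0.434$, and \eqref{eq:g} follows.

If $\beta>1/(2\gamma)$, put $T=1/\gamma-\beta\in(0,\beta)$. The same integral gives $Ta-s\le Ty$. Now $\gamma T=1-\gamma\beta\ge0.435$, and \eqref{eq:g} follows again.

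Summed over bidders, the terms $\beta y$ equal $\sum_ks_k$, and the terms $s$ are at most $\sum_ks_k$. Hence $\E[\SW]\ge0.434\,\E[\OPT]$.
\end{proof}

\section{Conclusion}

Combining optimal matching with GSP prices guarantees a fraction $\lambda\approx0.568$ of the optimal welfare in equilibrium. This holds for any number of bidders, any discount curves and any correlation among values, and it cannot be improved. In pure equilibria, greedy allocation guarantees exactly one half. We have not settled the following questions.
\begin{itemize}
\item What is the exact Bayesian price of anarchy of greedy allocation?
\item For optimal allocation with GSP prices, where in $[\rho,2.46]$ does the price of anarchy of coarse equilibria lie?
\item Our lower bound uses more types as it approaches $\rho$. What is the answer for two or three types?
\end{itemize}

\section*{Appendix}

\subsection*{Proofs for Section~\ref{sec:upper}}

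We first locate the constants, then give sufficient conditions on the multipliers, and finally choose the multipliers.

\begin{lemma}\label{lem:num}
Equation \eqref{eq:const} has a unique solution, and it satisfies $0.78<\mu<0.8$ and $0.563<\lambda<0.571$. Moreover, $B+Y\ge0.647$ on $[0,1]$.
\end{lemma}

\begin{proof}
We have $Y=(2+\ell)e^{-\ell}-1$, so $(B+Y)''=e^\ell+\ell e^{-\ell}>0$. At $\ell=0.625$ the value of $B+Y$ exceeds $0.648$, and its slope lies in $(-0.002,0)$. The tangent line there gives $B+Y\ge0.647$ on $[0,1]$. Also $B,Y\ge0$ and $B+Y\le1$.

The function $\mu(1-e^{-1/\mu})$ is continuous and strictly increasing in $\mu$. The minimum in \eqref{eq:const} is continuous and nonincreasing in $\mu$.

At $\mu=0.78$ the former lies in $(0.563,0.564)$. Since $BY\le(B+Y)^2/4$, the latter is at least $0.647-0.78\cdot0.647^2/4>0.565$. At $\mu=0.8$ the former lies in $(0.570,0.571)$, while $\ell=0.665$ shows that the latter is below $0.568$.
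\end{proof}

Write $F$ for the left side of \eqref{eq:charge}.

\begin{lemma}\label{lem:adm}
Let $t=1-(1-\beta)e^{-\ell}>0$ and $\sigma=\nu\beta/t$. Suppose that
\begin{equation}\label{eq:adm}
1-\mu\le\kappa\le1,\qquad \kappa(\beta+\ell)\le1-\mu\beta,\qquad \kappa(1+\ell)\ge\nu,\qquad \sigma\le\kappa\le\mu+\sigma .
\end{equation}
Then {\rm(F1)--(F5)} imply
\[
F\ \ge\ \big[\min\{1,\mu+\sigma\}\,\beta+\kappa(t-\beta)\big]\,a .
\]
\end{lemma}

\begin{proof}
Throughout we use $\varphi(p,q)\le\mu q+\nu p$.

Suppose first that $\varphi(p',q')=q'$. Apply (F2) to $(1-\kappa)q'$ and (F5) to $\kappa\Delta$. This gives
\[
F\ge(1-\beta-\kappa\ell)\,y-(\mu+\kappa-1)\,q+\big(\kappa(1+\ell)-\nu\big)\,p+\big(\beta+\kappa(t-\beta)\big)\,a .
\]
The coefficient of $p$ is nonnegative. By (F1), the first two terms total at least $(1-\mu\beta-\kappa(\beta+\ell))\,y\ge0$.

Now suppose that $\varphi(p',q')=\mu q'+\nu p'$, and let $\eta=\kappa-\sigma\in[0,\mu]$. Apply (F2) to $(\mu-\eta)q'$, (F3) to $\nu(p'-p)$, (F4) to $\sigma\Delta$ and (F5) to $\eta\Delta$. The remaining multiples of $p$ are nonnegative, and dropping them gives
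\[
F\ge y-\eta q+(\mu-\eta+\nu)\beta(a-y)+\eta(ta-\beta y)+\sigma(t-\beta)y-\kappa\ell y .
\]
Using (F1) and $\sigma t=\nu\beta$, the right side is at least
\[
\big(1-\mu\beta-\kappa(\beta+\ell)\big)\,y+\big((\mu+\sigma)\beta+\kappa(t-\beta)\big)\,a ,
\]
and the coefficient of $y$ is nonnegative.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:charge}]
Let $\beta_1=\lambda(1-\mu)/\nu$, which is less than $0.168$. The function
\[
G(\beta)=(1+\mu)\beta+\ln\frac{1-\beta}{1-\lambda}
\]
is increasing on $[0,0.225]$, and $G(0.225)<0.405-0.254+0.847<1$. We treat four ranges of $\beta$. When we specify $t$, it is understood that $\ell=\ln\frac{1-\beta}{1-t}$.

\medskip\noindent\emph{Range 1: $0\le\beta\le\beta_1$.}
Take $t=(\lambda-\nu\beta)/\mu\in[\lambda,\lambda/\mu]$ and $\kappa=\lambda/t\in[\mu,1]$. Then $\kappa=\mu+\sigma$. All conditions in \eqref{eq:adm} are immediate except the second, which says that
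\[
g(\beta):=t(1-\mu\beta)-\lambda\Big(\beta+\ln\frac{1-\beta}{1-t}\Big)\ge0 .
\]
We have $g(0)=0$ by \eqref{eq:const}, and $g(\beta_1)=\lambda(1-G(\beta_1))\ge0$. Moreover,
\[
g''(\beta)=2\nu+\frac{\lambda}{(1-\beta)^2}-\frac{\lambda(\nu/\mu)^2}{(1-t)^2}
\le1.5+\frac{0.571}{0.832^2}-\frac{0.563\cdot0.9375^2}{0.437^2}<0 .
\]
So $g\ge0$ throughout the range. Lemma~\ref{lem:adm} gives $F\ge\kappa ta=\lambda a$.

\medskip\noindent\emph{Range 2: $\beta_1\le\beta\le0.225$.}
Take $t=\lambda$ and $\kappa=1$. Then $\sigma=\nu\beta/\lambda\in[1-\mu,1]$. The second condition in \eqref{eq:adm} is $G(\beta)\le1$, and the others are immediate. Lemma~\ref{lem:adm} gives $F\ge ta=\lambda a$.

\medskip\noindent\emph{Range 3: $0.225\le\beta\le0.45$.}
Take $\ell$ with $B(\ell)=\beta$. Since $B(0.6)<0.225$ and $B(0.82)>0.45$, we have $0.6<\ell<0.82$. Also $t=1-Y(\ell)$. Let $\kappa=(1-\mu\beta)/(\beta+\ell)$. Then
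\[
\frac12<\frac{0.64}{1.27}\le\kappa\le\frac{0.8245}{0.825}<1,\qquad \kappa(1+\ell)>0.8>\nu .
\]
We have $t-\beta=(1-\beta)(1-e^{-\ell})>0.24>\beta/2$, so $\sigma<1/2<\kappa$. By Lemma~\ref{lem:num}, $t\le\beta+0.353$, so $\sigma>0.29>1-\mu$. Thus \eqref{eq:adm} holds and $\mu+\sigma\ge1$.

By \eqref{eq:curve}, $\kappa(t-\beta)=(1-\mu\beta)Y(\ell)$. Lemma~\ref{lem:adm} and \eqref{eq:const} now give $F\ge(B+Y-\mu BY)\,a\ge\lambda a$.

\medskip\noindent\emph{Range 4: $0.45\le\beta\le1$.}
Take $\ell=\ln2$, so that $t-\beta=(1-\beta)/2$. Let $\kappa=2(\lambda-\beta)/(1-\beta)$ if $\beta<\lambda$, and $\kappa=0$ otherwise. Then $\kappa\le0.44$ and $\beta+\kappa(t-\beta)\ge\lambda$. In this range we use $\varphi(p,q)\le q$.

Suppose that $\varphi(p',q')=q'$. Applying (F2) to $(1-\kappa)q'$, (F5) to $\kappa\Delta$, and then (F1), we get
\[
F\ge\big(1-\beta-\kappa(\beta+\ln2)\big)\,y+\lambda a .
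\]
The coefficient of $y$ is nonnegative if $\kappa=0$. For $\beta<\lambda$ we need
\[
\frac{2(\lambda-\beta)(\beta+\ln2)}{(1-\beta)^2}\le1 .
\]
The left side is below $0.92$ at $\beta=0.45$. It is decreasing, since its logarithmic derivative is at most $-1/0.121+1/1.14+2/0.429<0$.

Suppose instead that $\varphi(p',q')=\mu q'+\nu p'$. Let $\omega=\max\{0,\lambda/\beta-\mu\}$. Then $\omega<0.49<\nu$ and $(\mu+\omega)\beta\ge\lambda$. Replace $\nu p'$ by $\omega p'$, and apply (F1)--(F4) together with $p\ge0$. This gives
\[
F\ge\lambda a+\Big(1-(1-\mu)\beta-(\mu+\omega)\beta-\kappa\big(\ln2-(t-\beta)\big)\Big)\,y .
\]
It remains to check that the coefficient of $y$ is nonnegative.
\begin{itemize}
\item If $\omega=0$, then $\beta>\lambda$ and $\kappa=0$, so the coefficient is $1-\beta$.
\item If $\omega>0$ and $\beta\ge\lambda$, it is at least $1-0.22-0.571>0$.
\item If $\beta<\lambda$, then $t-\beta>0.214$, and it is at least $1-0.126-0.571-0.44\cdot0.48>0$.\qedhere
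\end{itemize}
\end{proof}

\subsection*{Proofs for Section~\ref{sec:lower}}

We use one consequence of weak duality. If $\pi$ supports a matching in the market without bidder $i$, then
\begin{equation}\label{eq:dual}
c_{i,k}\ge\pi_k\qquad\text{for every slot }k .
\end{equation}
Indeed, $W(I-i,J)$ is the sum of all prices and all bidders' surpluses, and $W(I-i,J-k)$ is at most that sum minus $\pi_k$.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\ell$ attain the minimum in \eqref{eq:const}, and put $\beta=B(\ell)$ and $y_0=Y(\ell)$. The minimum is below $1$, so $\ell>0$ and $\beta,y_0\in(0,1)$. Fix an integer $K\ge2$.

\medskip\noindent\emph{The two sequences of steps.}
Let $y_0<y_1<\dots<y_K=1$ be equally spaced. Define
\[
t_r=\max\{\beta,\ 1-y_0/y_r\},\qquad f_0=0,\qquad f_r=f_{r-1}+t_r(y_r-y_{r-1}),\qquad \tau=f_K .
\]
Then $f_r\ge\beta(y_r-y_0)$. The number $\tau$ is an upper Riemann sum for
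\[
\int_{y_0}^1\max\{\beta,\ 1-y_0/z\}\,dz=1-y_0-y_0(\beta+\ell)=\beta ,
\]
where the last equality is \eqref{eq:curve}. So $\tau\ge\beta$, and $\tau\to\beta$ as $K\to\infty$.

Let $z_0<z_1<\dots<z_K$ be equally spaced with $z_0=e^{-1/\mu}z_K$. Define
\[
d_0=0,\qquad d_r=d_{r-1}+(1-z_0/z_r)(z_r-z_{r-1}),
\]
and scale the $z_r$ so that $d_K=\beta y_0$. As $K\to\infty$, we have $d_K/z_K\to1-(1+1/\mu)e^{-1/\mu}>0$. By \eqref{eq:const}, this implies
\begin{equation}\label{eq:lim}
\lambda z_K-z_0\to\mu\beta y_0 .
\end{equation}

\medskip\noindent\emph{The instance.}
From top to bottom, the slots are
\[
\mathcal A,\quad U_{K-1},\dots,U_1,\quad \mathcal B,\quad V_{K-1},\dots,V_1,\quad \mathcal C ,
\]
where $\mathcal A$, $\mathcal B$ and $\mathcal C$ are blocks of $N$ slots each. There is one bidder for each slot, and she has the same index as that slot. We list each bidder's value for each slot, with unlisted values equal to zero. All these lists are nonincreasing. They fit the model when $v_i$ is the value for the top slot and $\alpha_{i,k}$ is the value for slot $k$ divided by $v_i$.
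\begin{itemize}
\item An \emph{$\mathcal A$-bidder} has value $\tau$ on $\mathcal A$. She bids her value.
\item The \emph{upper guard} of $U_r$ has value $H(f_r+\beta y_0)$ on $U_r$ and above. She has value $H\beta y_0$ on the later slots down to the end of $\mathcal B$. She bids the fraction $1/H$ of her value. Here $H>1$ is chosen so that $(H-1)(f_1+\beta y_0)\ge H\beta y_0$.
\item A \emph{$\mathcal B$-bidder} has value $1$ on $\mathcal A$, $y_r$ on $U_r$, and $y_0$ on $\mathcal B$. She bids the fraction $\beta$ of her value.
\item The \emph{lower guard} of $V_r$ has value $d_r$ on $V_r$ and above. She bids her value.
\item A \emph{$\mathcal C$-bidder} has value $z_K$ on $\mathcal B$ and above, $z_r$ on $V_r$, and $z_0$ on $\mathcal C$. She bids zero.
\end{itemize}
Call the matching that gives each bidder the slot with her own index the \emph{identity}. It is lexicographically first, so it is selected whenever it has maximum weight.

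\medskip\noindent\emph{Two supporting price vectors.}
Consider the following prices.
\[
\begin{array}{c|ccccc}
&\mathcal A&U_r&\mathcal B&V_r&\mathcal C\\ \hline
\pi&\tau&\min\{f_r+\beta y_0,\tau\}&\beta y_0&d_r&0\\
\pi'&\tau&f_r&0&0&0
\end{array}
\]
Both vectors are nonincreasing down the page.

The vector $\pi$ supports the identity. The upper guard of $U_r$ has nonnegative surplus on her own slot, no more on higher slots, and at most zero on lower slots. Every other bidder has surplus zero on her own slot and at most zero elsewhere. For a $\mathcal B$-bidder this uses $\beta\le\tau$ and $\beta y_r\le f_r+\beta y_0$. So the identity is the outcome of the auction. The vector $\pi$ still supports it after one $\mathcal C$-bidder is removed, since the vacated slot has price zero.

The vector $\pi'$ supports the identity after one $\mathcal B$-bidder is removed. Each upper guard and each remaining $\mathcal B$-bidder has surplus $\beta y_0$ on her own slot and at most $\beta y_0$ elsewhere. The $\mathcal A$-bidders have surplus zero on $\mathcal A$ and at most zero elsewhere. The lower guards and the $\mathcal C$-bidders hold a slot of maximum weight at price zero.

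\medskip\noindent\emph{A $\mathcal B$-bidder $i$ does not deviate.}
By \eqref{eq:dual} applied to $\pi'$, the cost $c_{i,k}$ is at least $\tau=f_K$ on $\mathcal A$ and at least $f_r$ on $U_r$. The cost of her own slot is zero. The cost of $U_r$ is at most $f_r$, because its guard can move to the slot that $i$ vacates.

Since $f_r\ge\beta(y_r-y_0)$, the identity has maximum weight whenever she bids a fraction in $[0,\beta]$. So she pays nothing, and her utility is $y_0$.

Suppose that a deviation wins her a slot of value $y_r$ with $r\ge1$. Any bid fraction $s$ that wins this slot must satisfy $sy_r-f_r\ge sy_{r-1}-f_{r-1}$, that is, $s\ge t_r$. Her utility is then at most $(1-t_r)y_r\le y_0$. Every other slot is worth at most $y_0$ to her.

\medskip\noindent\emph{A $\mathcal C$-bidder $i$ does not deviate.}
She pays nothing and has utility $z_0$. By \eqref{eq:dual} applied to $\pi$, every slot that she values at $z_r$ has cost at least $d_r$. Her own slot has cost zero. The slot $V_r$ has cost at most $d_r$, because its guard can be dropped.

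As before, a slot of value $z_r$ with $r\ge1$ can only be won with a bid fraction of at least
\[
\frac{d_r-d_{r-1}}{z_r-z_{r-1}}=1-\frac{z_0}{z_r}.
\]
It therefore leaves her with utility at most $z_0$.

\medskip\noindent\emph{The other bidders do not deviate.}
Each of them already has her highest click-through-rate. The identity maximizes the others' total weight among the matchings that give her this rate. So any bid that keeps this rate produces the identity again, and hence the same GSP price.

A lower rate is worth zero to an $\mathcal A$-bidder or a lower guard, and their present utilities are nonnegative. It is worth at most $H\beta y_0$ to the upper guard of $U_r$. Her present utility is at least $(H-1)(f_r+\beta y_0)\ge H\beta y_0$.

\medskip\noindent\emph{Welfare.}
The guards' total value does not depend on $N$, so $\SW=N(\tau+y_0+z_0)+O_K(1)$. Giving $\mathcal A$ to the $\mathcal B$-bidders and $\mathcal B$ to the $\mathcal C$-bidders shows that $\OPT\ge N(1+z_K)$. By \eqref{eq:lim} and \eqref{eq:const}, as $K\to\infty$,
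\[
(\tau+y_0+z_0)-\lambda(1+z_K)\ \to\ \beta+y_0-\mu\beta y_0-\lambda=0 .
\]
Taking first $K$ and then $N$ large enough gives $\OPT/\SW\ge\rho-\varepsilon$.
\end{proof}

\end{document}
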